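# Training the Quantum Approximate Optimization Algorithm on trees below the cost of exact contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we lower the classical cost of evaluating tree-QAOA, which finds parameters for the Quantum Approximate Optimization Algorithm (QAOA) without a quantum processing unit (QPU). At depth $p$, the best known evaluation with a guarantee for all angles takes time and memory of order $4^p$. We show that on 3-regular graphs of large girth the measurement outcome of an edge can be sampled exactly with $O(p^2 2^p)$ operations and $O(2^p)$ memory. This gives the energy to any fixed additive accuracy quadratically faster, and matches the gate count of a QPU running the same light cone up to a factor $p^2$. For every degree $D\le 1024$ we estimate the energy in time $c_D^{\,p}$ with $c_D<4$. At infinite degree, and hence for the Sherrington–Kirkpatrick model, we compute it exactly in time $O(2.83^p)$.

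## 1. Introduction

Variational quantum algorithms pair a parameterized circuit with a classical search for its parameters. The best studied example in combinatorial optimization is QAOA [1]. Each step of its parameter search needs many runs of the circuit, so there is good reason to move the search to a classical computer.

Good parameters depend mainly on the local structure of the problem graph [2]. Streif and Leib [3] therefore proposed to train QAOA once, on a regular tree. They showed that the tree energy is a tensor network whose contraction cost is exponential only in the depth $p$, and reached $p=8$ for degree 3. Wurtz and Lykov [4] reached $p=11$. Basso et al. [5] gave an iteration of cost $O(p\,16^p)$ for any finite degree and $O(p^24^p)$ for infinite degree. Farhi, Gutmann, Ranard and Villalonga [6] reduced time and memory at finite degree to order $4^p$ and reached $p=17$. Apte et al. [7] extended this to $k$-level sites at cost $O(p\,k^{2p+2})$. At infinite degree, truncated matrix product states reach larger depths numerically [8], but to our knowledge without a worst-case bound on their cost at a given accuracy.

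The base 4 arises because the contraction follows both a ket history and a bra history of each qubit. For degree 3, the light cone has only about $2^{p+2}$ qubits. The authors of [6] accordingly point out that, for degrees 3 and 4, estimating the tree energy on a QPU appears to scale better than their classical calculation.

Here we remove this apparent advantage by following ket histories only. Our starting point is the gate-by-gate sampler of Bravyi, Gosset and Liu [9]. Applied directly, it needs one amplitude of cost about $2^p$ for each of about $2^p$ gates, which is $4^p$ again. We show that all amplitudes needed in one layer can be obtained in a single sweep through the tree. Moreover, the tree is large only in early layers, when the histories are still short. For higher degrees we combine the sampler with a compression of the outer branches. Sampling was used earlier to estimate depth-two QAOA energies on planar graphs [10], and early measurement was used to shrink light-cone simulations in [11].

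At finite degree our algorithms return statistical estimates, as a QPU does. They do not replace exact contraction when a certified value or exponentially small error is required.

Sec. 2 fixes the setting and derives the sampler. Sec. 3 applies it to degree 3 and then to higher degrees. Sec. 4 bounds the effect of rounding errors, Sec. 5 treats infinite degree, and Sec. 6 lists what remains open.

## 2. Theory

### 2.1 The Quantum Approximate Optimization Algorithm

We place a qubit on each vertex of a graph with couplings $J_{ww'}$ and start from a product state $\bigotimes_w|\phi_w\rangle$. Layer $t=1,\dots,p$ applies

$$
\prod_{\{w,w'\}}e^{-i\gamma_tJ_{ww'}Z_wZ_{w'}}\qquad\text{followed by}\qquad \bigotimes_w B_{w,t},
$$

where the $B_{w,t}$ are one-qubit unitaries. Standard QAOA has $|\phi_w\rangle=|+\rangle$ and $B_{w,t}=e^{-i\beta_tX}$. Local fields can be absorbed into $B_{w,t}$. We label basis states by their $Z$ eigenvalue $\pm1$.

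Tree-QAOA optimizes the *tree energy* $e_p=\langle Z_uZ_v\rangle$, taken on an edge $\{u,v\}$ of the $D$-regular tree for standard QAOA with $J=1$. On any $D$-regular graph of girth at least $2p+2$, the expected cut fraction is $(1-e_p)/2$. We write $d=D-1$.

As in [5–7], cost means the number of arithmetic operations. Square roots, comparisons and uniform random numbers have unit cost, and the gate entries are given.

### 2.2 The reverse causal cone

Fix an edge $\{u,v\}$, and let the *level* of a vertex be its distance to $\{u,v\}$. In layer $t$, keep only the one-qubit gates at levels $\le p-t$ and the edge gates that touch these levels. Going backwards through the layers, every other gate cancels against its adjoint in the expectation of any observable on $u,v$ [1,3]. Deleting any of those gates therefore leaves the joint law of $(Z_u,Z_v)$ unchanged.

We assume that the kept edges form a tree $T$, which holds if the girth is at least $2p+2$. We root $T$ at $u$ and write $\pi(w)$ for the parent of $w$. Let $T_t$ be the subtree of vertices at levels $\le p-t+1$, and let $n_t$ be its number of vertices. Then

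$$
T=T_1\supseteq T_2\supseteq\dots\supseteq T_{p+1}=\{u,v\}.
$$

Layer $t$ of the reduced circuit consists of the edge gates of $T_t$, followed by the one-qubit gates on $T_{t+1}$.

### 2.3 Sampled tree-QAOA

**Theorem 1.** *If the reverse causal cone is a tree, a classical algorithm outputs a pair $(z_u,z_v)$ with exactly the law of the measured pair $(Z_u,Z_v)$. It uses*

$$
O\Big(\sum_{t=1}^p t\,2^t n_t\Big)\ \text{operations}\qquad\text{and}\qquad O\big(\max_{t\le p} 2^tn_t\big)\ \text{memory}. \tag{1}
$$

The first ingredient is the update rule of [9].

**Lemma 1.** *Let the string $z$ have law $|\langle z|\psi\rangle|^2$. Let $U$ be a unitary on site $w$, possibly controlled by the basis values of other sites. Keep all other entries of $z$, and redraw $z_w$ with probability proportional to $|\langle z|U|\psi\rangle|^2$. Then the new string has law $|\langle z|U|\psi\rangle|^2$.*

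*Proof.* For each value of the other entries, $U$ acts unitarily on site $w$. Their marginal law is therefore the same in $\psi$ and in $U\psi$, and the redraw supplies the correct conditional law. ∎

A diagonal gate needs no redraw. The second ingredient supplies the amplitudes for a whole layer at once.

**Lemma 2.** *Consider a rooted tree with $n$ vertices. Each vertex has a weight $g_w:\{\pm1\}^t\to\mathbb C$. Each non-root vertex has a kernel $K_w$ that is a Kronecker product of $t$ matrices of size $2\times2$. Put*

$$
A=\sum_{(x_w)}\ \prod_w g_w(x_w)\prod_{w\neq\mathrm{root}}K_w(x_{\pi(w)},x_w). \tag{2}
$$

*With $O(nt2^t)$ operations and $O(n2^t)$ memory one can sweep through the tree, visiting each vertex once, in the following way. At the visit to $w$ one obtains the vector $h_w$ with $A=\sum_xh_w(x)g_w(x)$, computed from the current weights of all other vertices. One may then replace $g_w$ by any vector.*

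*Proof.* All products of vectors below are entrywise. A kernel or its transpose can be applied in $O(t2^t)$ operations, one factor at a time. First compute, from the leaves upwards, the messages

$$
\mu_w=K_w\Big(g_w\prod_{c\text{ child of }w}\mu_c\Big). \tag{3}
$$

Then traverse the tree depth first. On entering $w$ we hold the vector $o_w$, the contraction of everything outside the subtree of $w$, including $K_w$. At the root, $o_w=1$. Output $h_w=o_w\prod_c\mu_c$ and accept the new $g_w$. Next treat the children $c_1,c_2,\dots$ in order, entering $c_j$ with

$$
o_{c_j}=K_{c_j}^{\mathsf T}\Big(o_w\,g_w\prod_{i<j}\mu_{c_i}\prod_{i>j}\mu_{c_i}\Big).
$$

On leaving a non-root vertex $w$, recompute $\mu_w$ by (3).

Nothing outside the subtree of $w$ changes while we are inside it, so $o_w$ remains valid. The messages with $i<j$ have been recomputed, and those with $i>j$ belong to untouched subtrees, so all of them are current. We keep the product over $i<j$ as a running product and precompute the products over $i>j$. Each edge then accounts for three kernel applications and $O(1)$ entrywise products. ∎

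*Proof of Theorem 1.* We maintain a string $z\in\{\pm1\}^{T}$ that has the Born law of the current state of the reduced circuit. Initially its entries are independent. In round $t$, the edge gates of layer $t$ leave $z$ unchanged. The one-qubit gates commute, so we may apply them in the order of a sweep of $T_t$, each time using Lemma 1.

To find the amplitudes, insert a basis resolution at every layer. A vertex $w\in T_t$ then carries a history $x\in\{\pm1\}^t$, where $x_s$ is its value during the edge gates of layer $s$. Define

$$
f_{w,t}(x)=\langle x_1|\phi_w\rangle\prod_{s<t}\langle x_{s+1}|B_{w,s}|x_s\rangle,\qquad
K_w(a,x)=\prod_{s\le t}e^{-i\gamma_sJ_{\pi(w)w}a_sx_s}. \tag{4}
$$

At every stage of round $t$, the amplitude of $z$ equals the sum (2) over $T_t$, with weights

$$
g_w(x)=f_{w,t}(x)\times
\begin{cases}
\mathbb 1[x_t=z_w], & w\in T_{t+1},\ \text{before }B_{w,t},\\[2pt]
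\langle z_w|B_{w,t}|x_t\rangle, & w\in T_{t+1},\ \text{after }B_{w,t},\\[2pt]
\mathbb 1[x_t=z_w]\prod_c\mu_c(x_1,\dots,x_{t-1}), & w\in T_t\setminus T_{t+1}.
\end{cases} \tag{5}
$$

In the last line, $c$ runs over the children of $w$ in $T$, and $\mu_c$ is the message stored at the end of round $t-1$. For $t=1$ the product is empty. The stored message is still valid because no gate touches $c$ or its descendants after layer $t-1$. Their entries of $z$ are frozen, and the sum over their histories is the same function of $x_1,\dots,x_{t-1}$ as in the previous round.

When the sweep visits $w\in T_{t+1}$, the two amplitudes required by Lemma 1 are

$$
A_\pm=\sum_xh_w(x)f_{w,t}(x)\langle\pm1|B_{w,t}|x_t\rangle .
$$

We draw $z_w=\pm1$ with probability proportional to $|A_\pm|^2$ and update $g_w$. After round $p$, we output $(z_u,z_v)$.

Round $t$ costs $O(t2^tn_t)$, plus $O(2^tn_{t-1})$ for absorbing the stored messages when $t>1$. We charge the latter to round $t-1$. Only the data of two consecutive rounds is kept, which gives (1). ∎

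## 3. Results for regular graphs

### 3.1 Max-Cut on 3-regular graphs

For $D=3$ we have $n_t=2^{p-t+3}-2$. The cone thus shrinks as fast as the space of histories grows, and $2^tn_t<2^{p+3}$ in every round. By Hoeffding's inequality, the mean of $\lceil2\varepsilon^{-2}\ln(2/\delta)\rceil$ independent samples of $z_uz_v$ is within $\varepsilon$ of $e_p$ with probability at least $1-\delta$.

**Corollary 1.** *For $D=3$ and arbitrary angles, an exact sample of an edge costs $O(p^22^p)$ operations and $O(2^p)$ memory. The tree energy can be estimated within $\varepsilon$, with failure probability at most $\delta$, using $O(p^22^p\varepsilon^{-2}\log(2/\delta))$ operations and the same memory.*

For fixed $\delta$, this is faster than the $4^p$ contraction of [6] whenever $\varepsilon\gg p\,2^{-p/2}$. The memory is quadratically smaller at every accuracy. Since the samples have the same law as shots of the edge observable, a training loop based on such shots can use them unchanged.

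The corollary does not rely on the symmetry of the tree. It holds for every edge of any weighted graph of maximum degree 3 and girth at least $2p+2$.

Theorem 1 also extends to $k$-level sites with diagonal edge gates. Histories then range over $k^t$ values and a kernel costs $O(tk^{t+1})$, with no other change to the proof. For Max-$k$-Cut on 3-regular graphs with $k\ge3$, one sample costs $O(p\,k^{p+1})$, compared with $O(p\,k^{2p+2})$ for the contraction in [7].

For $d\ge3$ we have $n_t\le3d^{p-t+1}$. The sum in (1) is then $O(d^p)$, which is linear in the number of qubits in the cone. In the generality of Theorem 1, these bounds are optimal, up to the factor $p^2$ when $d=2$.

**Proposition 1.** *On the $D$-regular tree with arbitrary product initial states as input, any classical algorithm that estimates $\langle Z_uZ_v\rangle$ within $1/2$ with probability $2/3$ needs $\Omega(d^p)$ operations.*

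*Proof.* Take $J=1$ and $\gamma_t=\beta_t=\pi/4$, so that all gates are Clifford gates. We claim that conjugating $Z_uZ_v$ by the last $j$ layers gives a Pauli string with $Z$ at every vertex of level $j$ and the identity beyond. This holds for $j=0$. In the next layer backwards, the mixer turns each $Z$ at level $j$ into $\pm Y$. Each edge operator $ZZ$ from level $j$ to level $j+1$ then anticommutes with the string, so its gate places a $Z$ on the child. This proves the claim.

Now prepare the $2d^p$ vertices of level $p$ in uniformly random basis states. Prepare every other qubit in a fixed eigenstate of its Pauli factor. Up to a fixed sign, $\langle Z_uZ_v\rangle$ is the parity of these $2d^p$ random bits. An algorithm that skips one of them is right with probability at most $1/2$, so it must read all of them with probability at least $1/3$. ∎

### 3.2 Graphs of higher degree

For standard tree-QAOA all branches are identical, and we can use this to go below $d^p$. Let $\omega\in(2,3]$ be such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations. Ordinary multiplication gives $\omega=3$, and every $\omega>9/4$ is admissible [12]. The notation $\tilde O$ hides factors polynomial in $p$, $\log d$, $\log(1/\varepsilon)$ and $\log(1/\delta)$.

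**Theorem 2.** *For $D\ge3$ and arbitrary angles, $e_p$ can be estimated within $\varepsilon$, with failure probability at most $\delta$, using $\tilde O(d\,c_D^{\,p}\,\varepsilon^{-2})$ operations, where*

$$
\log_2c_D=\frac{\omega\log_2d}{\log_2d+\omega-1}. \tag{6}
$$

We have $c_D<4$ exactly when $(\omega-2)\log_2d<2(\omega-1)$. This covers $D\le16$ with ordinary matrix multiplication, and $D\le1024$ with $\omega$ close to $9/4$. For $D\ge4$ we also have $c_D<d$, so at fixed accuracy the estimate is asymptotically cheaper than a single run of the cone on a QPU. The table gives $c_D$, rounded up.

| $D$ | 3 | 4 | 5 | 6 | 10 | 16 | 100 |
|---|---|---|---|---|---|---|---|
| $\omega=3$ | 2 | 2.51 | 2.83 | 3.06 | 3.58 | 3.96 | above 4 |
| $\omega\to9/4$ | 2 | 2.40 | 2.62 | 2.76 | 3.07 | 3.26 | 3.72 |

*Proof.* We fix an integer $1\le q\le p$ and replace each outer branch of height $q$ by a single register. The proof has five steps.

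**Influence matrices.** A branch of height $j$ is a full $d$-ary tree with $j$ levels. Couple its top vertex to a parent with prescribed history $a\in\{\pm1\}^t$, and apply $t$ full layers. Call the resulting state $|E^j_t(a)\rangle$, and define the influence matrix [13]

$$
M^j_t(a,b)=\langle E^j_t(a)|E^j_t(b)\rangle .
$$

If two histories end in the same value $s$, the last layer applies the same unitary to both states. Hence

$$
M^j_t\big((a,s),(b,s)\big)=M^j_{t-1}(a,b),\qquad M^j_0=1. \tag{7}
$$

Expanding in the history of the top vertex, with $f_t$ and $K$ as in (4), gives

$$
|E^j_t(a)\rangle=\sum_xK(a,x)f_t(x)\,e^{-i\beta_tX}|x_t\rangle\otimes|E^{j-1}_t(x)\rangle^{\otimes d}.
$$

Together with (7), this yields

$$
M^j_t(a,b)=\sum_{x,y:\ x_t=y_t}\overline{K(a,x)f_t(x)}\;K(b,y)f_t(y)\;M^{j-1}_{t-1}(x_{<t},y_{<t})^d . \tag{8}
$$

By induction, $M^j_t$ is the same matrix $M_t$ for all $j\ge t$. Equation (8) is the recursion of [5,6]. Because $K$ is a Kronecker product, it gives $M_1,\dots,M_q$ in $\tilde O(4^q)$ operations.

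**Registers.** The $S=2d^{p-q+1}$ vertices of $T_q\setminus T_{q+1}$ are the tops of branches of height $q$. They are coupled to their parents only in layers $1,\dots,q$. By Sec. 2.2, we may restore all gates of these layers inside the branches. Expanding in the histories of $T_{q+1}$ then shows that the output law depends on each branch only through $M_q$, and does so linearly.

For $0<\eta<1$, put $M'_t=(1-\eta)M_t+\eta I$. These matrices are positive definite and still satisfy (7). Compute Cholesky factorizations $M'_t=F_t^\dagger F_t$ for $t\le q$, with $F_0=1$. Splitting into $2\times2$ blocks, and recursively factoring and inverting the leading block and its Schur complement, takes $O(2^{\omega t})$ operations.

Pad the columns of every $F_t$ with zeros to length $2^q$. By (7), for fixed $s$ the columns $F_t(\cdot,(a,s))$ have the same inner products as the columns $F_{t-1}(\cdot,a)$. So some unitary $V_{t,s}$ maps the latter to the former. We will not need to compute it.

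Replace each branch by a register of dimension $2^q$ that starts in the state $F_0$. In layer $t\le q$, apply $V_{t,s}$ to it, controlled on its parent having value $s$, alongside the edge gates. Given the parent history $a$, the register is in the state $F_t(\cdot,a)$ after layer $t$. Its final influence matrix is therefore $M'_q$.

By linearity in each branch, the new output law is a mixture in which the true law has weight $(1-\eta)^S$. The other terms are also probability laws, because $I$ is the influence matrix of a register that records its parent's history. The two laws thus differ by at most $S\eta$ in total variation.

**Sampling the compressed circuit.** We run the algorithm of Theorem 1, keeping a basis label $i_c$ for each register $c$. In a round $t\le q$, the tree consists of $T_{q+1}$ with the registers attached as leaves. A register has the identity as its kernel. Its weight is $F_{t-1}(i_c,x_{<t})$ before its gate and $F_t(i_c,x)$ afterwards.

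We make one sweep for the register gates and a second for the mixers. Lemma 1 applies to both. At the visit to register $c$, it asks for a label $i$ drawn with probability proportional to

$$
|(F_th_c)_i|^2 . \tag{9}
$$

After round $q$, the registers' messages are stored, and the remaining rounds proceed as before.

Since $n_t\ge2n_{t+1}$ and $n_q\le4d^{p-q+1}$, one sample costs $O(p^22^qd^{p-q+1})$ operations, plus $qS$ draws of the form (9).

**Drawing a label.** Let $N=2^t$ and $F=F_t$. Computing $Fh$ would cost $N^2$, and we need a cost close to $N$. We use a binary tree of sketches followed by rejection, a technique from randomized linear algebra; see [14] and, for adaptive queries, [15, Lemma 6.1]. We include the argument.

Let $\Omega$ be an $r\times N$ matrix of independent uniform entries $\pm r^{-1/2}$. For each dyadic interval $\mathcal I\subseteq\{1,\dots,N\}$, store $\Omega_{\mathcal I}F_{\mathcal I}$, formed from the columns of $\Omega$ and the rows of $F$ in $\mathcal I$. Each stored matrix is the sum of those of the two halves of $\mathcal I$, so this takes $O(rN^2)$ operations in total. For a query $h$, put

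$$
\lambda_{\mathcal I}=\|F_{\mathcal I}h\|^2,\qquad \hat\lambda_{\mathcal I}=\|\Omega_{\mathcal I}F_{\mathcal I}h\|^2 .
$$

We drop the index for the full interval. Each $\hat\lambda_{\mathcal I}$ costs $O(rN)$, and each singleton value $\lambda_i$ costs $O(N)$.

Call $h$ *good* if $|\hat\lambda_{\mathcal I}-\lambda_{\mathcal I}|\le\lambda_{\mathcal I}/(8t)$ for all $\mathcal I$. For a fixed real vector and $0<\xi\le1/2$, a random sign matrix with this scaling changes the squared norm by a relative amount above $\xi$ with probability at most $2e^{-r\xi^2/6}$ [16]. Apply this to the real and imaginary parts of each $F_{\mathcal I}h$. A fixed $h$ then fails to be good with probability at most $8Ne^{-r/(384t^2)}$.

In one trial, descend from the full interval, choosing each half with probability proportional to its value of $\hat\lambda$. If $h$ is good, label $i$ is proposed with probability

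$$
Q(i)\ge\Big(1-\frac1{4t}\Big)^t\frac{\lambda_i}{\lambda}\ge\frac34\,\frac{\lambda_i}{\lambda}.
$$

Accept it with probability $\lambda_i/(2Q(i)\hat\lambda)$, which is at most $16/21$ because $\hat\lambda\ge7\lambda/8$. The trial returns $i$ with probability $\lambda_i/(2\hat\lambda)$. It therefore succeeds with probability at least $4/9$, and a successful trial has exactly the law (9). We allow $R$ trials, at total cost $O(RtrN)$. The algorithm aborts if all of them fail or if a required probability is ill defined.

To see that the sketches can be reused, consider an ideal run of $m$ samples that draws from (9) directly. Its $mqS$ queries are independent of the sketches. For any fixed sketches, the real run can be coupled to agree with the ideal one until a query is not good or $R$ trials fail. By a union bound over the ideal queries, this happens with probability at most

$$
mqS\left(2^{q+3}e^{-r/(384q^2)}+(5/9)^R\right).
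$$

Suitable $r,R=\tilde O(1)$ make this at most $\delta/3$ for the value of $m$ chosen below.

**Total cost.** Take $m=\lceil2\varepsilon^{-2}\ln(6/\delta)\rceil$ and $\eta=\delta/(3mS)$. The statistical error, the regularization and the label draws each contribute at most $\delta/3$ to the failure probability. The number of operations is

$$
\tilde O\big(2^{\omega q}+\varepsilon^{-2}\,2^qd^{p-q+1}\big).
$$

At $q^*=p\log_2d/(\log_2d+\omega-1)$, both $2^{\omega q^*}$ and $2^{q^*}d^{p-q^*}$ equal $c_D^{\,p}$. Choosing $q=\lceil q^*\rceil$ proves the theorem. ∎

## 4. Performance under the influence of rounding errors

The amplitudes in Theorem 1 are typically exponentially small in the number $n=n_1$ of qubits in the cone, and they arise from strong cancellations. One might fear that exponentially many digits in $p$ are needed. This is not the case.

We use the standard floating-point model with $\kappa$-bit mantissas and no overflow or underflow. Each input entry and each complex operation has relative error $O(2^{-\kappa})$.

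**Proposition 2.** *A precision of $\kappa=O(p+\log(n/\delta))$ bits suffices for the sampler of Theorem 1 to be within total variation distance $\delta$ of the exact law.*

*Proof.* Fix the redraw of vertex $w$ in round $t$. The computed vector $h_w$ is a deterministic function of the entries of $z$ other than $z_w$. The computed amplitudes therefore define a function $\tilde A(z)$, which we compare with the exact amplitude $A(z)$.

In a kernel application, each input entry reaches each output entry along exactly one computational path. The remaining operations are entrywise products and one sum of at most $2^p$ terms. Hence $\tilde A(z)$ is the exact sum over all histories on $T$, with an additional factor $1+\xi_e$ on each edge $e$. Here the errors made at a vertex are assigned to one of its edges. The number $\xi_e$ depends on $z$ and on the histories of the two endpoints of $e$, and

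$$
|\xi_e|\le\xi=O\big((2^p+n)2^{-\kappa}\big).
$$

Expanding the product over edges gives

$$
|\tilde A(z)-A(z)|\le\sum_{\emptyset\ne C\subseteq E(T)}\xi^{|C|}\sum_{Y}|A(z\,|\,Y)| .
$$

The inner sum runs over the at most $4^{p|C|}$ assignments $Y$ of histories to the endpoints of the edges in $C$, and $A(z|Y)$ is the sum over all histories that agree with $Y$. This is the amplitude of a circuit with projectors inserted, so $\|A(\cdot|Y)\|_2\le1$. Consequently

$$
\|\tilde A-A\|_2\le\rho:=(1+4^p\xi)^n-1 .
$$

We finish as in the robustness argument of [9]. Let $P=|A|^2$ and $\tilde P=|\tilde A|^2$, so that $\|P-\tilde P\|_1\le\rho(2+\rho)$. Write $z=(y,s)$ with $s=z_w$. Then

$$
|P(y)\tilde P(s|y)-P(y,s)|\le|P(y)-\tilde P(y)|\,\tilde P(s|y)+|\tilde P(y,s)-P(y,s)|,
$$

where $\tilde P(\cdot|y)$ is an arbitrary law if $\tilde P(y)=0$. On a correctly distributed input, the redraw therefore errs by at most $\rho(2+\rho)+O(2^{-\kappa})$ in total variation, including the rounding in the draw itself.

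Each redraw is a stochastic map, so the errors of the initial draws and of the at most $pn$ redraws add. Their sum is below $\delta$ for $\kappa=O(p+\log(n/\delta))$. ∎

For $D=3$, this is $O(p+\log(1/\delta))$ bits per mantissa.

## 5. Extending the speed-up to the Sherrington–Kirkpatrick model

As $D\to\infty$ the cone cannot be sampled vertex by vertex, but the energy takes a simpler form. Basso et al. [5] use the cost operator $-d^{-1/2}\sum Z_wZ_{w'}$ and prove that the cut fraction is $1/2+(\nu_p+o(1))/\sqrt d$. They also prove that $\nu_p$ gives the average QAOA energy per spin of the Sherrington–Kirkpatrick model in the thermodynamic limit.

Their formula for $\nu_p$ is as follows. Index $a\in\{\pm1\}^{2p+1}$ by $-p,\dots,p$. Put $\Gamma_0=0$ and $\Gamma_{\pm s}=\pm\gamma_s$, and let

$$
f(a)=\tfrac12\langle a_1|e^{i\beta_1X}|a_2\rangle\cdots\langle a_p|e^{i\beta_pX}|a_0\rangle\langle a_0|e^{-i\beta_pX}|a_{-p}\rangle\cdots\langle a_{-2}|e^{-i\beta_1X}|a_{-1}\rangle .
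$$

Starting from $G^{(-1)}=0$, define for $\ell=0,\dots,p$

$$
G^{(\ell)}_{jk}=\sum_af(a)\,a_ja_k\exp\Big(-\frac12\sum_{j',k'}G^{(\ell-1)}_{j'k'}\Gamma_{j'}\Gamma_{k'}a_{j'}a_{k'}\Big). \tag{10}
$$

Then $\nu_p=\frac i2\sum_j\Gamma_j\big(G^{(p)}_{0j}\big)^2$.

Direct summation of (10) costs $4^p$ up to polynomial factors. We observe that the three-way splitting which Williams [17] introduced for constraint satisfaction applies to it.

**Theorem 3.** *The value $\nu_p$ can be computed exactly with $O(p^32^{2\omega p/3})$ arithmetic operations and $O(p^3)$ evaluations of the exponential function. By [12], $O(2.83^p)$ operations suffice.*

*Proof.* The summand in (10) is a product of $O(p^2)$ factors, each depending on at most two entries of $a$. Split the entries into three groups $x,y,z$ of size at most $\lceil(2p+1)/3\rceil$. Assign each factor to one pair of groups that contains its variables. Collecting the factors gives matrices $W_1,W_2,W_3$ with

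$$
G^{(\ell)}_{jk}=\sum_{x,y,z}W_1(x,y)W_2(y,z)W_3(z,x)=\operatorname{tr}(W_1W_2W_3).
$$

The matrices have side length $O(2^{2p/3})$. Building them costs $O(p^22^{4p/3})$, and multiplying them costs $O(2^{2\omega p/3})$, which dominates since $\omega>2$. There are $O(p^3)$ entries to compute in total. The exponentials are shared by all entries with the same $\ell$. Finally, $2^{2\omega/3}<2.83$ when $\omega$ is close enough to $9/4$. ∎

This gain is paid for in memory, since the matrices have $O(2^{4p/3})$ entries, whereas [5] stores $O(p^2)$ numbers.

## 6. Conclusion and outlook

We have shown that evaluating tree-QAOA does not require the $4^p$ operations of the known exact methods. For 3-regular graphs, exact samples of an edge cost $O(p^22^p)$ operations and $O(2^p)$ memory, for arbitrary angles, couplings and local fields. A QPU that estimates the tree energy from repeated shots thus saves at most a factor of order $p^2$ in operation count. The base of the exponential also drops below 4 for all degrees up to 1024 and for infinite degree.

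These results concern one evaluation of the training objective, and make no claim about the convergence of the parameter search. We have not implemented the algorithms, and the bounds that use $\omega$ near $9/4$ are of asymptotic interest only.

Three questions remain open. The first is whether $4^p$ can be beaten at finite degrees above 1024; by (6), this would follow for every degree if the matrix multiplication exponent equals 2. The second is whether the factor $\varepsilon^{-2}$ can be reduced at finite degree while keeping the base below 4. The third is whether the uniform 3-regular tree, to which Proposition 1 does not apply, admits a base below 2.

## References

[1] E. Farhi, J. Goldstone and S. Gutmann, A quantum approximate optimization algorithm, arXiv:1411.4028.

[2] F. G. S. L. Brandão, M. Broughton, E. Farhi, S. Gutmann and H. Neven, For fixed control parameters the quantum approximate optimization algorithm's objective function value concentrates for typical instances, arXiv:1812.04170.

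[3] M. Streif and M. Leib, Training the Quantum Approximate Optimization Algorithm without access to a Quantum Processing Unit, arXiv:1908.08862.

[4] J. Wurtz and D. Lykov, Fixed-angle conjectures for the quantum approximate optimization algorithm on regular MaxCut graphs, Phys. Rev. A 104, 052419 (2021).

[5] J. Basso, E. Farhi, K. Marwaha, B. Villalonga and L. Zhou, The Quantum Approximate Optimization Algorithm at high depth for MaxCut on large-girth regular graphs and the Sherrington–Kirkpatrick model, arXiv:2110.14206.

[6] E. Farhi, S. Gutmann, D. Ranard and B. Villalonga, Lower bounding the MaxCut of high girth 3-regular graphs using the QAOA, arXiv:2503.12789.

[7] A. Apte, A. Khan, E. Farhi, K. Marwaha, S. Boulebnane and R. Shaydulin, Provable classical and quantum local algorithms for Max-$k$-Cut and quantum advantage at moderate girth, arXiv:2609.39042.

[8] S. Boulebnane et al., Evidence that the Quantum Approximate Optimization Algorithm optimizes the Sherrington–Kirkpatrick model efficiently in the average case, arXiv:2505.07929; see also arXiv:2609.40309.

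[9] S. Bravyi, D. Gosset and Y. Liu, How to simulate quantum measurement without computing marginals, Phys. Rev. Lett. 128, 220503 (2022).

[10] S. Bravyi, D. Gosset, D. Grier and L. Schaeffer, Classical algorithms for Forrelation, arXiv:2102.06963.

[11] Early measurement and truncation of QAOA light cones: exact rules and worst-case error bounds, arXiv:2612.26572.

[12] OpenAI, An upper bound of 9/4 for the matrix multiplication exponent, preprint (2026); R. Pass, Matrix multiplication from polynomial packings, arXiv:2610.28627.

[13] A. Lerose, M. Sonner and D. A. Abanin, Influence matrix approach to many-body Floquet dynamics, Phys. Rev. X 11, 021040 (2021).

[14] X. Shi and D. P. Woodruff, Sublinear time numerical linear algebra for structured matrices, arXiv:1912.06060.

[15] Semidefinite programming faster than $n^{3.5}$, arXiv:2612.33657.

[16] D. Achlioptas, Database-friendly random projections: Johnson–Lindenstrauss with binary coins, J. Comput. Syst. Sci. 66, 671 (2003).

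[17] R. Williams, A new algorithm for optimal 2-constraint satisfaction and its implications, Theor. Comput. Sci. 348, 357 (2005).
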